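\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\gG}{{\bf G}}
\newcommand{\gP}{{\bf P}}
\newcommand{\gQ}{{\bf Q}}
\newcommand{\gL}{{\bf L}}
\newcommand{\gJ}{{\bf J}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\reg}{{\rm reg}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Scattering matrices and scattering flats]{The scattering matrices of $\Gamma\backslash X$ satisfy a Poisson relation in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

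\begin{document}

\begin{abstract}
We extend the Poisson relation of Guillemin and Ji--Zworski to arithmetic locally symmetric spaces of arbitrary $\QQ$--rank: in regular directions, the Fourier transform of a scattering matrix is singular only at the sojourn vectors of scattering flats. Without the restriction on directions the statement is false, since for $\SL_3(\ZZ)$ the singular support can be the whole plane. We also count scattering flats asymptotically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the geometric meaning of the scattering matrices that appear in the constant terms of Eisenstein series. For a hyperbolic surface of finite area, Guillemin \cite{Gu} expressed them as sums over the geodesics running from one cusp to another. Each geodesic contributes an oscillation whose frequency is its sojourn time, that is, the normalized time it spends outside the two cusps. Ji and Zworski \cite{JZ} treated locally symmetric spaces of $\QQ$--rank one. They proved a Poisson relation: the singular support of the Fourier transform of a scattering matrix consists of sojourn times.

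Their work left the problem of finding the corresponding relation in higher $\QQ$--rank, where geodesics must be replaced by flats and times by vectors. The only case that we know to have been studied is that of $\SL_3(\ZZ)$. There Satpathy \cite{Sa} described scattering flats and sojourn vectors, and connected them with the scattering matrices through the factorization of the latter into matrices of rank one.

We solve the problem for every neat arithmetic group, every pair of associate parabolic subgroups and all cusp forms on the boundary. The answer has a different form from the one in rank one. The assertion about singular supports fails, and the sojourn vectors are found instead in the regular part of the wave front set.

\subsection*{Statement of the main result}

Let $\gG$ be a connected semisimple $\QQ$--group, let $G=\gG(\RR)$, and let $X$ be its symmetric space. Let $\Gamma\subset\gG(\QQ)\cap G^\circ$ be a neat arithmetic group and put $S=\Gamma\backslash X$. A proper parabolic $\QQ$--subgroup $\gP$ determines horospherical coordinates
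\[
H_P:X\to\fa_P,\qquad \pi_P:X\to X_P,
\]
a geodesic action $(x,H)\mapsto x\circ H$ of $\fa_P$ on $X$, and a boundary space $S_P=\Gamma_P\backslash X_P$. We recall these in Section \ref{prelim}. Let $\gP'$ be associate to $\gP$ and let $s:\fa_P\to\fa_{P'}$ belong to the Weyl set $\Omega(\gP,\gP')$.

A \emph{scattering flat of type $s$} is a pair $(x,x')\in\Gamma_P\backslash X\times\Gamma_{P'}\backslash X$ such that $H_{P'}(x')=0$ and
\begin{equation}\label{flat}
\Gamma(x\circ H)=\Gamma(x'\circ sH)\qquad\text{for all }H\in\fa_P.
\end{equation}
Thus (\ref{flat}) is a flat in $S$, one chamber of which runs straight out to the boundary attached to $\gP$ and another to the boundary attached to $\gP'$. Its \emph{sojourn vector} is $T=-H_P(x)$, the displacement along the flat from the level $H_{P'}=0$ to the level $H_P=0$. In $\QQ$--rank one, when $s$ reverses the direction, these are the scattering geodesics and sojourn times of \cite{JZ}. We write $\cT_s$ for the set of sojourn vectors and $F_T$ for the set of scattering flats of type $s$ with sojourn vector $T$.

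Let $\Phi$ and $\Psi$ be cusp forms on $S_P$ and $S_{P'}$. With $C(s,\lambda)$ the scattering matrix and $r=\dim\fa_P$, we put
\[
m(\lambda)=\langle C(s,\lambda)\Phi,\Psi\rangle,\qquad
\check m(H)=(2\pi)^{-r}\int_{\fa_P^*}m(i\zeta)e^{i\zeta(H)}\,d\zeta.
\]
Here $\check m$ is a tempered distribution on $\fa_P$. Let $\fa^*_{\reg}$ be the set of covectors in $\fa_P^*$ that are orthogonal to no root.

\begin{teo}\label{main}
\
\begin{enumerate}
\item[(i)] The set $\cT_s$ is closed and discrete in $\fa_P$. Each $F_T$ is a finite union of Riemannian manifolds of finite volume.
\item[(ii)] Put
\[
a_T=\frac1{v_{P'}}\int_{F_T}\Phi(\pi_Px)\overline{\Psi(\pi_{P'}x')},
\]
where $v_{P'}$ is the constant in (\ref{fibre}). If $\Re\lambda$ is sufficiently dominant, then
\[
m(\lambda)=c(\lambda)\sum_{T\in\cT_s}a_Te^{-(\lambda+\rho_P)(T)},
\]
where the sum converges absolutely and $c$ is the product of gamma factors (\ref{GK}).
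\item[(iii)] The wave front set of $\check m$ satisfies
\[
{\rm WF}(\check m)\cap(\fa_P\times\fa^*_{\reg})=\{T\in\cT_s:a_T\ne0\}\times\fa^*_{\reg}.
\]
\end{enumerate}
If $\gP$ is minimal and $\Phi=\Psi=1$, the right-hand side in (iii) is $\cT_s\times\fa^*_{\reg}$.
\end{teo}

Part (ii) is a geometric reading of Langlands' computation of the constant term \cite{La}, and it generalizes Guillemin's formula. Part (iii) is the Poisson relation. Its proof gives the full expansion (\ref{expansion}) of each singularity. If $r=1$, every non-zero covector is regular, so (iii) determines the singular support. This covers the case of \cite{JZ}, as well as maximal parabolic subgroups in any rank.

\subsection*{The singular directions}

One might hope that, for $r\geq2$, the singular support of $\check m$ is at least contained in a locally finite union of hyperplanes. This fails in the first example. The definition of $\check m$ does not require $\Gamma$ to be neat; for a neat version of the example, see Remark \ref{neat}.

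\begin{teo}\label{sl3}
Let $\Gamma=\SL_3(\ZZ)$, let $\gP=\gP'$ be the upper triangular subgroup, let $s$ be the longest Weyl element, and let $\Phi=\Psi=1$. Then $\check m$ is not a bounded function on any non-empty open subset of $\fa_P$. In particular, its singular support is all of $\fa_P$.
\end{teo}

\subsection*{Counting scattering flats}

Our last result gives the number of scattering flats joining opposite chambers, and shows that their two ends are asymptotically independent. Let $\Delta_P$ be the set of simple roots of $\fa_P$ and let $\varpi_\alpha$, $\alpha\in\Delta_P$, be the dual weights.

\begin{teo}\label{count}
Suppose that $\gG$ is almost $\QQ$--simple and that $s$ maps the positive chamber of $\fa_P$ to the negative chamber of $\fa_{P'}$. Let $T_n\in\fa_P$ satisfy $\varpi_\alpha(T_n)\to\infty$ for all $\alpha\in\Delta_P$. Then, for $h\in C_c(\fa_P)$, $\Phi\in C_c(S_P)$ and $\Psi\in C_c(S_{P'})$,
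\begin{multline*}
e^{-2\rho_P(T_n)}\sum_{T\in\cT_s}h(T-T_n)\int_{F_T}\Phi(\pi_Px)\Psi(\pi_{P'}x')\\
\longrightarrow\frac{\kappa\,v_Pv_{P'}}{\vol(S)}\int_{\fa_P}h\,e^{2\rho_P}\int_{S_P}\Phi\int_{S_{P'}}\Psi,
\end{multline*}
where $\kappa>0$ depends only on $G$ and $P$.
\end{teo}

In negative curvature this is a count of common perpendiculars between horoballs, for which see \cite{PP}. In higher rank, the cone in which $T_n$ may move is larger than the Weyl chamber. That this is the relevant cone for translates of horospheres was shown by Mohammadi and Salehi Golsefidy \cite{MSG}.

\subsection*{Organisation of the paper}

Section \ref{prelim} fixes the notation used above. In Section \ref{fprelim}, we classify scattering flats and prove Theorem \ref{main} (i). Section \ref{tools} states the results that we take from the literature. In Section \ref{proof}, we complete the proof of Theorem \ref{main} and prove Theorems \ref{sl3} and \ref{count}.

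\section{Preliminaries}\label{prelim}

We refer to \cite{BJ} for the geometry recalled here, and to \cite{HC}, \cite{La} for Eisenstein series.

\subsection{Groups}
Boldface letters denote $\QQ$--groups and the corresponding Roman letters denote their groups of real points. We give $X$ the metric defined by the Killing form and we fix $x_0\in X$. For $x\in X$, let $\theta_x$ be the Cartan involution at $x$ and let $\mathfrak p_x\cong T_xX$ be its $(-1)$--eigenspace. Since $\Gamma$ is neat, it acts freely on $X$.

\subsection{Roots}
Let $\gP$ be a parabolic subgroup with unipotent radical ${\bf N}_P$. We denote by $\fa_P$ the real Lie algebra of the maximal $\QQ$--split central torus of $\gP/{\bf N}_P$. Any Levi subgroup $L$ of $P$ contains a lift of $\fa_P$, and $L$ is the centralizer of this lift. The weights of $\fa_P$ in ${\rm Lie}\,N_P$ are the positive roots, and $2\rho_P$ is their sum with multiplicities. The dual weights are defined by $\langle\varpi_\alpha,\beta\rangle=\delta_{\alpha\beta}$ for $\alpha,\beta\in\Delta_P$.

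\subsection{Horospherical coordinates}
For $x\in X$, the group $L_{P,x}=P\cap\theta_xP$ is the unique $\theta_x$--stable Levi subgroup of $P$. It provides a lift $H_x\in\mathfrak p_x$ of each $H\in\fa_P$, and we set $x\circ H=\exp(H_x)x$. This action commutes with $P$.

The rational Langlands decomposition $P=N_PA_PM_P$ at $x_0$ gives
\[
X\cong N_P\times\fa_P\times X_P,
\]
where $X_P$ is the symmetric space of $M_P$. The maps $H_P$ and $\pi_P$ are the last two projections. Together they form a Riemannian submersion, and
\[
H_P(px\circ H)=H_P(px_0)+H_P(x)+H\qquad(p\in P).
\]
The group $\Gamma_P=\Gamma\cap P$ preserves $H_P$. The fibres of $\Gamma_P\backslash X\to\fa_P\times S_P$ are compact nilmanifolds, and there is a constant $v_P>0$ such that
\begin{equation}\label{fibre}
\vol\big((\Gamma\cap N_P)\backslash N_Px\big)=v_Pe^{-2\rho_P(H_Px)}.
\end{equation}

\subsection{Weyl sets}
Let $g\in\gG(\QQ)$ and suppose that $\gP$ and $g^{-1}\gP'g$ have a common Levi $\QQ$--subgroup $\gL$. The isomorphisms of $\gL$ with $\gP/{\bf N}_P$ and, via $g$, with $\gP'/{\bf N}_{P'}$ induce an isometry $s_g:\fa_P\to\fa_{P'}$, which is independent of $\gL$. These isometries form the finite set $\Omega(\gP,\gP')$, and $\gP$, $\gP'$ are \emph{associate} if it is non-empty. An element of $\Omega(\gP,\gP')$ is determined by the image of the positive chamber. We write $\Gamma_s$ for the set of $\gamma\in\Gamma$ such that $s_\gamma$ is defined and equal to $s$.

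\subsection{Scattering matrices}\label{scat}
By a \emph{cusp form} on $S_P$ we mean a square integrable cuspidal function that is a joint eigenfunction of the $M_P^\circ$--invariant differential operators on $X_P$. It is bounded and rapidly decreasing. If $\gP$ is minimal, then $S_P$ is compact and the constants are cusp forms. For a cusp form $\Phi$ and $\lambda\in\fa^*_{P,\CC}$, put
\[
f_\lambda(x)=e^{(\lambda+\rho_P)(H_Px)}\Phi(\pi_Px).
\]
The Eisenstein series is $\sum_{\gamma\in\Gamma/\Gamma_P}f_\lambda(\gamma^{-1}x)$. Only the partial sums
\[
E^s_\lambda(x)=\sum_{\gamma\in\Gamma_s/\Gamma_P}f_\lambda(\gamma^{-1}x),\qquad s\in\Omega(\gP,\gP'),
\]
contribute to its constant term along $\gP'$. The scattering matrix is defined by writing the mean value of $E^s_\lambda$ over $(\Gamma\cap N_{P'})\backslash N_{P'}x$ as
\[
e^{(s\lambda+\rho_{P'})(H_{P'}x)}\,\big(C(s,\lambda)\Phi\big)(\pi_{P'}x).
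\]

\section{Further preliminaries}\label{fprelim}

\subsection{Common Levi subgroups}\label{common}
Let $P$ and $Q$ be parabolic subgroups with a common Levi subgroup $L$, and let $N_P^-$ be opposite to $N_P$ with respect to $L$. We put
\[
U=N_Q\cap N_P,\qquad \bar U=N_Q\cap N_P^-,\qquad Z_L=\{z\in X:\theta_zL=L\}.
\]
Then $P\cap Q=L\ltimes U$, and multiplication $U\times\bar U\to N_Q$ is a diffeomorphism.

\begin{lem}\label{levi}
The set $Z_L$ is a single $L$--orbit and meets each $N_P$--orbit exactly once. Furthermore,
\[
\{x\in X:L_{P,x}=L_{Q,x}\}=UZ_L.
\]
For $z\in Z_L$, the submanifolds $Uz$, $\bar Uz$ and $Z_L$ are mutually orthogonal at $z$.
\end{lem}

\begin{proof}
The map $x\mapsto L_{P,x}$ is $P$--equivariant, $P$ is transitive on $X$, and $N_P$ permutes the Levi subgroups of $P$ simply transitively. This gives the first claim. A common Levi subgroup of $P$ and $Q$ is a Levi subgroup of $P\cap Q$, hence is conjugate to $L$ under $U$. This gives the second.

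The three tangent spaces are the projections to $\mathfrak p_z$ of sums of weight spaces of $\fa_P$. The three sets of weights remain disjoint when each weight is identified with its negative, because $N_Q$ contains no pair of opposite roots. Hence the projections are orthogonal.
\end{proof}

\subsection{Families of scattering flats}
Let $\gamma\in\Gamma_s$ and $\gQ=\gamma^{-1}\gP'\gamma$. We write $X_\gamma=UZ_L$ and $\Gamma_\gamma=\Gamma\cap P\cap Q$. By the definition of $s_\gamma$, the function
\begin{equation}\label{Tgamma}
x\mapsto s^{-1}H_{P'}(\gamma x)-H_P(x)
\end{equation}
is invariant under $P\cap Q$. It is therefore constant on $X_\gamma$, and we call its value $T_\gamma$. We give
\[
F_\gamma=\Gamma_\gamma\backslash\{x\in X_\gamma:H_P(x)=-T_\gamma\}
\]
the metric induced from $X$.

\begin{prop}\label{class}
The maps $x\mapsto(x,\gamma x)$ identify $F_T$ with the disjoint union of the $F_\gamma$, taken over those $\gamma\in\Gamma_{P'}\backslash\Gamma_s/\Gamma_P$ for which $T_\gamma=T$.
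\end{prop}

\begin{proof}
On $X_\gamma$ the geodesic actions of $P$ and $Q$ agree. Hence each point of $F_\gamma$ gives a scattering flat with sojourn vector $T_\gamma$.

Conversely, let $x,x'\in X$ represent a scattering flat. There is a unique $\gamma\in\Gamma$ with $\gamma x=x'$. As $X\to S$ is a covering, (\ref{flat}) lifts to $\gamma(x\circ H)=x'\circ sH$. Differentiating at $H=0$, we obtain
\[
{\rm Ad}(\gamma)H_x=(sH)_{x'}\qquad\text{for all }H\in\fa_P.
\]
Taking centralizers gives $L_{P,x}=L_{Q,x}$, where $\gQ=\gamma^{-1}\gP'\gamma$. This is a Levi subgroup of $P\cap Q$, so it is conjugate in $P\cap Q$ to one defined over $\QQ$. Thus $s_\gamma$ is defined, and the displayed identity shows that $s_\gamma=s$. By Lemma \ref{levi}, $x\in X_\gamma$.

Changing the representatives $x,x'$ moves $\gamma$ through its double coset. Finally, if $\gamma px=p'\gamma x$ with $p\in\Gamma_P$ and $p'\in\Gamma_{P'}$, then $\gamma p=p'\gamma$, and so $p\in\Gamma_\gamma$. This proves injectivity.
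\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
The level set defining $F_\gamma$ is homogeneous, with compact stabilizers, under the subgroup of $P\cap Q$ on which all rational characters have absolute value one. By the theorem of Borel and Harish-Chandra, $\Gamma_\gamma$ is a lattice in this group. Hence $F_\gamma$ has finite volume.

It remains to show that only finitely many double cosets have $T_\gamma$ in a given bounded set. By Lemma \ref{levi}, $X_\gamma$ contains a point $nx_0$ with $n\in N_P$. Multiplying $\gamma$ on the right by an element of $\Gamma\cap N_P$, we may take $n$ in a fixed compact set. By (\ref{Tgamma}), $H_{P'}(\gamma nx_0)=sT_\gamma$.

Let $e$ be a rational generator of the line $\bigwedge^{\rm top}{\rm Lie}\,N_{P'}$ in $\bigwedge{\rm Lie}\,G$. The stabilizer of this line is $P'$. For a norm invariant under the stabilizer of $x_0$,
\[
\|n^{-1}\gamma^{-1}e\|=\exp\big(-2\rho_{P'}(sT_\gamma)\big)\,\|e\|.
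\]
Thus $\gamma^{-1}e$ lies in a bounded subset of a fixed lattice. This leaves finitely many cosets $\Gamma_{P'}\gamma$.
\end{proof}

\section{Main tools}\label{tools}

\subsection{Bounds for scattering matrices}
The following is part of the theory of cuspidal Eisenstein series. See \cite{La}, Chapters 4 and 6, and \cite{HC}, Chapters II, IV and V, or \cite{MW}, Chapter IV, for an adelic account.

\begin{teo}\label{bounds}
Let $\lambda_0\in\fa_P^*$ satisfy $\langle\lambda_0-\rho_P,\alpha\rangle>0$ for all $\alpha\in\Delta_P$.
\begin{enumerate}
\item[(i)] The series $\sum_{\gamma\in\Gamma/\Gamma_P}e^{(\lambda_0+\rho_P)(H_P\gamma^{-1}x)}$ converges to a function of moderate growth.
\item[(ii)] The function $m$ extends meromorphically to $\fa^*_{P,\CC}$ and is bounded on $i\fa_P^*$. It is holomorphic and bounded on
\[
\{t\lambda_0+i\zeta:\ 0\le t\le1,\ \zeta\in\fa_P^*,\ |\langle\zeta,\beta\rangle|\ge1\text{ for all roots }\beta\}.
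\]
\end{enumerate}
\end{teo}

We recall how (ii) arises. The matrix $C(s,\lambda)$ is a block in a product of scattering matrices of rank one, each depending on a single variable $z=\langle\lambda,\beta\rangle$ with $\beta>0$. Each factor is unitary for $\Re z=0$ and has only real poles in $\Re z\geq0$. By the Maass--Selberg relations, it is bounded for $|{\rm Im}\,z|\ge1$ in vertical strips of this half-plane.

\subsection{The Gindikin--Karpelevich formula}
Consider the situation of Section \ref{common} and take $z\in Z_L$ as base point. Choose a minimal real parabolic subgroup $P_0\subset P$, with Iwasawa projection $H_0:X\to\fa_0$ and half-sum of roots $\rho_0$. Let $\Sigma$ be the set of indivisible positive roots $\alpha$ of $\fa_0$ such that $-\alpha$ occurs in $\bar U$, and let $n_\alpha$ denote the multiplicity of $\alpha$. We give $\bar U$ the Haar measure induced by the Riemannian volume of $\bar Uz$. For the following, see \cite{He}, Chapter IV, Section 6.

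\begin{teo}\label{GKthm}
Let $\nu\in\fa^*_{0,\CC}$ vanish on $\fa_P$. If $\Re\lambda$ is sufficiently dominant, the integral $c(\lambda)=\int_{\bar U}e^{(\lambda+\nu+\rho_0)(H_0\bar uz)}\,d\bar u$ converges absolutely and
\begin{equation}\label{GK}
c(\lambda)=c_0\prod_{\alpha\in\Sigma}
\frac{\Gamma(z_\alpha)\,\Gamma(z_\alpha+\frac12)}
{\Gamma(z_\alpha+\frac{n_\alpha}4+\frac12)\,\Gamma(z_\alpha+\frac{n_\alpha}4+\frac{n_{2\alpha}}2)},
\qquad z_\alpha=\frac{\langle\lambda+\nu,\alpha\rangle}{2\langle\alpha,\alpha\rangle},
\end{equation}
where $c_0>0$ is a constant.
\end{teo}

Let $d=\dim\bar U$ and let $\mathcal C$ be a closed cone in $\fa^*_{\reg}\cup\{0\}$. Each $\alpha\in\Sigma$ restricts to a root of $\fa_P$, so $|\langle\eta,\alpha\rangle|\asymp|\eta|$ on $\mathcal C$. By Stirling's formula, there is an $\epsilon>0$ such that, for large $\eta\in\mathcal C$, the function $c$ is holomorphic and satisfies
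\begin{equation}\label{stirling}
|c(\lambda)|\asymp|\eta|^{-d/2}\qquad\text{on the ball }|\lambda-i\eta|\le\epsilon|\eta|.
\end{equation}

\subsection{Translates of unipotent orbits}
Let $g_n\in G^\circ$ and let $\mu_n$ be the homogeneous probability measure on $\Gamma\backslash\Gamma N_Pg_n\subset\Gamma\backslash G^\circ$.

\begin{teo}\label{dyn}
\
\begin{enumerate}
\item[(i)] There is a $\QQ$--representation $V$ of $\gG$ with $V^{\gG}=0$, and a $\Gamma$--stable lattice $V_\ZZ$, with the following property. If $\|g_n^{-1}v\|$ is bounded away from zero, as $n$ varies and $v$ runs over the non-zero $N_P$--fixed vectors in $V_\ZZ$, then $(\mu_n)$ is tight.
\item[(ii)] Suppose that $\mu_n$ converges to a probability measure $\mu$. Then $\mu$ is the homogeneous measure on $\Gamma\backslash\Gamma J^\circ g$, for some $g\in G^\circ$ and some connected $\QQ$--subgroup $\gJ$ without rational characters. Moreover, there are $\gamma_n\in\Gamma$ and $u_n\in N_P$ such that $\gamma_nu_ng_n\to g$ and $\gamma_nN_P\gamma_n^{-1}\subset J$ for large $n$.
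\end{enumerate}
\end{teo}

Part (i) is the non-divergence theorem of Dani--Margulis \cite{DM}, in the form given by Daw--Gorodnik--Ullmo (\cite{DGU}, Theorem 4.1). Part (ii) is the theorem of Mozes--Shah \cite{MS}; for the rationality of $\gJ$, see \cite{Sh}.

\subsection{The twisted second moment}
For fixed coprime positive integers $a$ and $b$, we have
\begin{equation}\label{moment}
\int_0^Y|\zeta(\tfrac12+it)|^2(a/b)^{it}\,dt\sim\frac{Y\log Y}{\sqrt{ab}}\qquad\text{as }Y\to\infty.
\end{equation}
This is a special case of the main theorem of \cite{BCH}.

\section{The proofs}\label{proof}

\subsection{Outline of the proof of Theorem \ref{main}}
Unfolding the constant term gives one integral for each family $F_\gamma$. The directions transverse to $F_\gamma$ always contribute the same factor $c(\lambda)$, and this proves (ii). The resulting series diverges on $i\fa_P^*$, where $\check m$ is defined. Near a large regular covector, however, the contour can be moved into the region of convergence without meeting a pole, and $c$ is an elliptic symbol there. This proves (iii).

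\subsection{Proof of Theorem \ref{main}}
Part (i) was proved in Section \ref{fprelim}.

\subsection*{Step 1}
Let $\gamma\in\Gamma_s$ and use the notation of Section \ref{common} for $Q=\gamma^{-1}P'\gamma$. We claim that
\begin{equation}\label{transverse}
\int_{\bar U}f_\lambda(\bar uz)\,d\bar u=c(\lambda)f_\lambda(z)\qquad\text{for all }z\in Z_L,
\end{equation}
where the $\nu$ in (\ref{GK}) is the spectral parameter of $\Phi$.

Let $K_L$ be the stabilizer of $z$ in $L^\circ$. It preserves $H_P$, and it normalizes $\bar U$ and its measure. The integral is therefore unchanged if $\Phi$ is replaced by its $K_L$--average, which is $\Phi(\pi_Pz)$ times the spherical function of parameter $\nu$ centred at $\pi_Pz$. By Harish-Chandra's formula, this spherical function is itself the $K_L$--average of $e^{(\nu+\rho_0-\rho_P)\circ H_0}$. Removing the average again, we obtain $f_\lambda(z)$ times the integral in Theorem \ref{GKthm}.

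For fixed $s$, the pairs $(\bar U,z)$ are all conjugate under $P^\circ$. Hence $c$ depends on neither $\gamma$ nor $z$.

\subsection*{Step 2}
By Section \ref{scat} and (\ref{fibre}),
\begin{align*}
v_{P'}m(\lambda)&=\int_{\Gamma_{P'}\backslash\{H_{P'}=0\}}E^s_\lambda(x)\overline{\Psi(\pi_{P'}x)}\,dx\\
&=\sum_{\gamma\in\Gamma_{P'}\backslash\Gamma_s/\Gamma_P}\ \int_{\Gamma_\gamma\backslash\{y:\,H_{P'}(\gamma y)=0\}}f_\lambda(y)\overline{\Psi(\pi_{P'}\gamma y)}\,dy.
\end{align*}
Each $y$ in the last integral is uniquely of the form $u\bar uz$, with $u\in U$, $\bar u\in\bar U$, $z\in Z_L$ and $H_P(z)=-T_\gamma$. The map $y\mapsto uz$ is $\Gamma_\gamma$--equivariant. By the orthogonality in Lemma \ref{levi}, the measure $dy$ is the product of $d\bar u$ and the Riemannian measure on $F_\gamma$.

The function $f_\lambda$ is $U$--invariant and $\pi_{P'}(\gamma y)=\pi_{P'}(\gamma z)$. By (\ref{transverse}), the term indexed by $\gamma$ is therefore
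\[
c(\lambda)\,e^{-(\lambda+\rho_P)(T_\gamma)}\int_{F_\gamma}\Phi(\pi_Px)\overline{\Psi(\pi_{P'}\gamma x)}\,dx.
\]

To justify the unfolding, repeat the computation with $\Phi$, $\Psi$, $\lambda$ replaced by $1$, $|\Psi|$, $\Re\lambda$. All the terms are then non-negative. Their sum is finite, by Theorem \ref{bounds} (i) and the rapid decrease of $\Psi$. As $\Phi$ is bounded, everything converges absolutely. Together with Proposition \ref{class}, this proves (ii).

\subsection*{Step 3}
Fix a sufficiently dominant $\lambda_0\in\fa_P^*$, a closed cone $\mathcal C\subset\fa^*_{\reg}\cup\{0\}$, and $\chi\in C_c^\infty(\fa_P)$. The function $\hat\chi(\xi)=\int\chi(H)e^{-i\xi(H)}dH$ is entire, and it decreases rapidly when ${\rm Im}\,\xi$ is bounded. We have
\[
\widehat{\chi\check m}(\eta)=(2\pi)^{-r}\int_{\fa_P^*}m(i\zeta)\hat\chi(\eta-\zeta)\,d\zeta.
\]
Choose a basis of $\fa_P^*$ whose first vector is $\lambda_0$. For large $\eta\in\mathcal C$, let $B$ be the cube in these coordinates with centre $\eta$ and side $\delta|\eta|$, where $\delta>0$ is small in terms of $\mathcal C$ and $\epsilon$. Since $m$ is bounded on $i\fa_P^*$, the complement of $B$ contributes $O(|\eta|^{-\infty})$.

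On $B$ we have $|\langle\zeta,\beta\rangle|\ge1$ for every root $\beta$. By Theorem \ref{bounds} (ii), we may use Cauchy's theorem in the first coordinate to replace $\zeta$ by $\zeta-i\lambda_0$. The two connecting sides lie at distance $\gg|\eta|$ from $\eta$, so they also contribute $O(|\eta|^{-\infty})$. Writing
\[
\lambda=\lambda_0+i\zeta,\qquad \xi=\eta-\zeta+i\lambda_0,\qquad\text{so that}\quad\lambda=i\eta-i\xi,
\]
we obtain from (ii)
\[
\widehat{\chi\check m}(\eta)=\sum_Ta_Te^{-\rho_P(T)}\,(2\pi)^{-r}\int_Bc(\lambda)\hat\chi(\xi)e^{-\lambda(T)}\,d\zeta+O(|\eta|^{-\infty}).
\]

\subsection*{Step 4}
Let $k\geq1$. By (\ref{stirling}) and Cauchy's estimates, $\partial^jc(i\eta)=O(|\eta|^{-d/2-|j|})$ for every multi-index $j$, and
\[
c(\lambda)=\sum_{|j|<k}\frac{\partial^jc(i\eta)}{j!}(-i\xi)^j+O\big(|\eta|^{-d/2-k}|\xi|^k\big)\qquad(\zeta\in B).
\]
Since $\sum_T|a_T|e^{-(\lambda_0+\rho_P)(T)}$ is finite, the remainder contributes $O(|\eta|^{-d/2-k})$ in total. For the same reason, we may extend the integrals of the polynomial terms from $B$ to $\fa_P^*$, at a total cost of $O(|\eta|^{-\infty})$. Fourier inversion gives
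\[
(2\pi)^{-r}\int_{\fa_P^*}(-i\xi)^j\hat\chi(\xi)e^{-\lambda(T)}\,d\zeta=e^{-i\eta(T)}\big((-\partial)^j\chi\big)(T).
\]
Hence, uniformly for large $\eta\in\mathcal C$,
\begin{equation}\label{expansion}
\widehat{\chi\check m}(\eta)=\sum_{T}a_Te^{-(i\eta+\rho_P)(T)}\sum_{|j|<k}\frac{\partial^jc(i\eta)}{j!}\big((-\partial)^j\chi\big)(T)+O(|\eta|^{-d/2-k}).
\end{equation}

By (i), the set $\cT=\{T\in\cT_s:a_T\neq0\}$ is closed and discrete. If the support of $\chi$ misses $\cT$, then (\ref{expansion}) shows that $\widehat{\chi\check m}$ decreases rapidly on $\mathcal C$. If the support meets $\cT$ in a single point $T$ and $\chi(T)\ne0$, then (\ref{expansion}) with $k=1$ and (\ref{stirling}) give
\[
|\widehat{\chi\check m}(\eta)|\asymp|\eta|^{-d/2}\qquad\text{for large }\eta\in\mathcal C.
\]
This proves (iii). When $\Phi=\Psi=1$, we have $a_T=\vol(F_T)/v_{P'}>0$ for every $T\in\cT_s$, which gives the last assertion. \qed

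\subsection{Proof of Theorem \ref{sl3}}
Put
\[
\varphi(z)=\sqrt\pi\,\frac{\Gamma(z/2)\,\zeta(z)}{\Gamma((z+1)/2)\,\zeta(z+1)}.
\]
For the standard base point, and with $z_i=\langle\lambda,\alpha_i^\vee\rangle$, we have $m(\lambda)=\varphi(z_1)\varphi(z_2)\varphi(z_1+z_2)$; see \cite{Bu}. A change of base point only translates $\check m$ and multiplies it by a constant. We use the variables $z=z_1$ and $w=z_1+z_2$, and coordinates $(x,y)$ on $\fa_P$ such that $\lambda(H)=zx+wy$. Thus
\[
m=\varphi(z)\varphi(w-z)\varphi(w).
\]
In the strip $0\le\Re z\le2$, the function $\varphi$ has polynomial growth. Its only pole there is a simple one at $z=1$, with residue $6/\pi$. By Stirling's formula, as $|t|\to\infty$,
\begin{equation}\label{phi}
\varphi(\tfrac32+it)\ll|t|^{-1/2},\qquad
|\varphi(\tfrac12+it)|^2=\frac{2\pi}{|t|}\,\frac{|\zeta(\frac12+it)|^2}{|\zeta(\frac32+it)|^2}\,\big(1+O(|t|^{-1})\big).
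\end{equation}

Suppose that $\check m$ is a bounded function on an open rectangle $I\times I'$. Choose a positive rational number $q$ with $\log q\in I$, a non-zero function $\chi\ge0$ in $C_c^\infty(I')$, and $\psi\in C_c^\infty(\RR)$ with integral one. Put $\psi_R(x)=R\,\psi(R(x-\log q))$. Then
\begin{equation}\label{bdd}
\langle\check m,\psi_R\otimes\chi\rangle=O(1)\qquad\text{as }R\to\infty.
\end{equation}
We will show that the left-hand side is in fact of order $(\log R)^2$.

Write $\tilde g(z)=\int g(x)e^{zx}dx$, so that $\tilde\psi_R(z)=q^z\tilde\psi(z/R)$. For $z=\frac12+it$ and $R\geq1$,
\begin{equation}\label{psi}
\tilde\psi_R(z)\ll(1+|t|/R)^{-2},\qquad \tilde\psi_R(z)=q^z+O\big((1+|t|)/R\big).
\end{equation}
Up to a positive constant, the pairing in (\ref{bdd}) equals
\[
\frac1{(2\pi i)^2}\int_{\Re z=0}\int_{\Re w=0}\varphi(z)\varphi(w-z)\varphi(w)\tilde\psi_R(z)\tilde\chi(w)\,dw\,dz.
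\]
We move $w$, and then $z$, to the line with real part $\frac12$. No pole is crossed. We then move $w$ to $\Re w=2$, crossing poles at $w=1$ and $w=z+1$. The result is
\[
-\frac6\pi\tilde\chi(1)\,I_1-\frac6\pi I_2+I_3,
\]
where $I_3$ is the double integral over $\Re z=\frac12$, $\Re w=2$, and
\begin{align*}
I_1&=\frac1{2\pi}\int_\RR|\varphi(\tfrac12+it)|^2\,\tilde\psi_R(\tfrac12+it)\,dt,\\
I_2&=\frac1{2\pi i}\int_{\Re z=1/2}\varphi(z)\varphi(z+1)\tilde\chi(z+1)\tilde\psi_R(z)\,dz.
\end{align*}
Since $\tilde\chi$ decreases rapidly, $I_2=O(1)$. In $I_3$ we integrate first in $w$. By (\ref{phi}), (\ref{psi}), the Cauchy--Schwarz inequality and (\ref{moment}) with $a=b=1$,
\[
I_3\ll\int_\RR\frac{|\zeta(\frac12+it)|}{1+|t|}\,(1+|t|/R)^{-2}\,dt\ll(\log R)^{3/2}.
\]
The same three estimates give
\begin{equation}\label{I1}
I_1=\sqrt q\int_{1\le|t|\le R}\frac{|\zeta(\frac12+it)|^2}{|\zeta(\frac32+it)|^2}\,q^{it}\,\frac{dt}{|t|}+O(\log R).
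\end{equation}

The expansion $|\zeta(\frac32+it)|^{-2}=\sum_{k,l}\mu(k)\mu(l)(kl)^{-3/2}(k/l)^{it}$ converges absolutely. By (\ref{moment}) and dominated convergence,
\[
\frac1{Y\log Y}\int_0^Y\frac{|\zeta(\frac12+it)|^2}{|\zeta(\frac32+it)|^2}\,q^{it}\,dt\longrightarrow b_q=\prod_pb_{q,p},
\]
where, with $e$ the exponent of the prime $p$ in $q$,
\[
b_{q,p}=(1+p^{-3})p^{-|e|/2}-p^{-3/2}\big(p^{-|e+1|/2}+p^{-|e-1|/2}\big).
\]
This equals $1-2p^{-2}+p^{-3}$ if $e=0$, and $p^{-|e|/2}(1-p^{-1})(1-p^{-2})$ otherwise. Hence $b_q>0$. The negative values of $t$ in (\ref{I1}) contribute the complex conjugate of the positive ones, so integration by parts yields
\[
I_1\sim\sqrt q\,b_q(\log R)^2.
\]
As $\tilde\chi(1)>0$, this contradicts (\ref{bdd}). \qed

\begin{rem}\label{neat}
Let $\Gamma'$ be a neat subgroup of finite index in $\SL_3(\ZZ)$. The Eisenstein series above is a finite sum of Eisenstein series for $\Gamma'$, each multiplied by an exponential in $\lambda$. Hence $\check m$ is a finite linear combination of translates of the corresponding distributions for $\Gamma'$. The singular support of at least one of these therefore has non-empty interior.
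\end{rem}

\subsection{Proof of Theorem \ref{count}}
We need the following variant of the equidistribution theorem of \cite{MSG}. We identify $\fa_P$ with its lift at $x_0$.

\begin{lem}\label{equi}
Under the hypotheses of Theorem \ref{count}, let $l\in M_P^\circ$ and $g_n=l\exp(-T_n)$. Then the orbits $\Gamma\backslash\Gamma N_Pg_n$ equidistribute in $\Gamma\backslash G^\circ$.
\end{lem}

\begin{proof}
Let $V$ be a $\QQ$--representation with $V^{\gG}=0$. We first show that
\begin{equation}\label{expand}
\|g_n^{-1}v\|/\|v\|\to\infty,\quad\text{uniformly for non-zero }v\in V_\RR^{N_P}.
\end{equation}
Consider an irreducible constituent of $V_\CC$, with highest weight $\omega$ for an ordering compatible with $P$. On its $N_P$--fixed vectors, $\fa_P$ acts through
\[
\omega|_{\fa_P}=\sum_{\alpha\in\Delta_P}\langle\omega,\alpha\rangle\varpi_\alpha.
\]
The sum of the absolute roots restricting to $\alpha$ defines a rational character of the Levi quotient, so it is a positive multiple of $\alpha$. These roots are positive, and hence $\langle\omega,\alpha\rangle\geq0$.

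Since $\gG$ is almost $\QQ$--simple, $\fa_P$ lies in no proper ideal of ${\rm Lie}\,\gG_\CC$. It therefore acts non-trivially, and with trace zero, on the constituent. Thus $\omega|_{\fa_P}\ne0$, and so $\omega(T_n)\to\infty$. This proves (\ref{expand}).

By (\ref{expand}) and Theorem \ref{dyn} (i), the measures are tight. Take a limit along a subsequence, and let $\gJ$, $g$, $\gamma_n$, $u_n$ be as in Theorem \ref{dyn} (ii). Suppose that $\gJ\ne\gG$. By Chevalley's theorem, $\gJ$ fixes a non-zero rational vector $v$ in some $V$ with $V^\gG=0$. The vectors $\gamma_n^{-1}v$ are fixed by $N_P$ and lie in a lattice, while
\[
g_n^{-1}\gamma_n^{-1}v=(\gamma_nu_ng_n)^{-1}v\to g^{-1}v.
\]
This contradicts (\ref{expand}).
\end{proof}

Let $\cW$ be the space of pairs $(x,R)$, where $x\in X$ and $R$ is a $G$--conjugate of $P$. Since $P$ meets every component of $G$, this is a homogeneous space of $G^\circ$ with compact stabilizers. We give it the invariant measure that projects to the Riemannian measure on $X$.

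If $R$ is opposite to $P'$, Lemma \ref{levi} gives a unique point $z=z(x,R)$ in $N_Rx\cap Z_{R\cap P'}$. It satisfies $R=\theta_zP'$. Fix a function $b\geq 0$ in $C_c([0,\infty))$ such that $b({\rm dist}(\cdot,x_0))$ has integral one over $N_Px_0$. We define
\[
f(x,R)=b({\rm dist}(x,z))\,h(s^{-1}H_{P'}z)\,\Psi(\pi_{P'}z)
\]
when $R$ is opposite to $P'$, and $f(x,R)=0$ otherwise. On the support of $f$, the point $z$ lies in a compact set modulo $\Gamma_{P'}$, it determines $R$, and it is at bounded distance from $x$. Hence
\[
F=\sum_{\gamma\in\Gamma_{P'}\backslash\Gamma}f\circ\gamma
\]
belongs to $C_c(\Gamma\backslash\cW)$. We evaluate
\[
J_n=\int_{\Gamma_P\backslash\{H_P=-T_n\}}F(x,P)\,\Phi(\pi_Px)\,dx
\]
in two ways.

First, $\gamma P\gamma^{-1}$ is opposite to $P'$ exactly when $\gamma\in\Gamma_s$. In that case $U$ is trivial, and each $x$ with $H_P(x)=-T_n$ is uniquely of the form $uz$ with $u\in N_P$ and $z\in X_\gamma$. By (\ref{Tgamma}), $s^{-1}H_{P'}(\gamma z)=T_\gamma-T_n$. We unfold and integrate over $N_Pz$, which removes the factor $b$. The geodesic action identifies the level sets of $H_P$ in $X_\gamma$ isometrically, without changing $\pi_Pz$ or $\pi_{P'}\gamma z$. Proposition \ref{class} therefore gives
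\[
J_n=\sum_{T\in\cT_s}h(T-T_n)\int_{F_T}\Phi(\pi_Px)\Psi(\pi_{P'}x').
\]

Second, the pairs $(x,P)$ in the fibre of the domain of $J_n$ above $\pi_P(lx_0)$ form the orbit $N_Pl\exp(-T_n)\cdot(x_0,P)$. By (\ref{fibre}), Lemma \ref{equi} and dominated convergence,
\[
e^{-2\rho_P(T_n)}J_n\longrightarrow\frac{v_P}{\vol(S)}\int_{S_P}\Phi\int_{\Gamma_{P'}\backslash\cW}f.
\]
Weight the measure on $\cW$ by $b({\rm dist}(x,z))$ and push it forward under $(x,R)\mapsto z$. The result is a non-zero $P'$--invariant Radon measure on $X$. It is thus $\kappa$ times the Riemannian measure, where $\kappa>0$ does not depend on $\Gamma$, $h$ or $\Psi$. Since $\rho_{P'}\circ s=-\rho_P$, another application of (\ref{fibre}) gives
\[
\int_{\Gamma_{P'}\backslash\cW}f=\kappa\,v_{P'}\int_{\fa_P}h\,e^{2\rho_P}\int_{S_{P'}}\Psi.
\]
Comparing the two evaluations of $J_n$ proves the theorem. \qed

\end{document}
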